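\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bd}{\dot{\mathcal{B}}}
\newcommand{\BW}{\mathcal{B}_{\mathcal{W}^\circ}}
\newcommand{\BdW}{\dot{\mathcal{B}}_{\mathcal{W}^\circ}}
\newcommand{\OW}{\mathcal{O}'_{\mathcal{W}}}
\newcommand{\dx}{{\rm d}x}
\newcommand{\dt}{{\rm d}t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weighted convolutor spaces via Fourier series]{An elementary approach to weighted convolutor spaces via Fourier series}
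\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debrouwere and Vindas proved that a weighted $L^1$ convolutor space is ultrabornological exactly when its weights satisfy an interpolation condition of type $(\Omega)$, and that the same condition governs its duality theory and the completeness of two associated $(LF)$-spaces. We give a short proof of their theorem in full generality. It uses only Fourier series on a cube and textbook facts about locally convex spaces.
\end{abstract}

\maketitle

\section{Introduction}
Schwartz \cite{Schwartz} asked whether the space $\mathcal{O}'_C$ of rapidly decreasing distributions shares the good locally convex properties of $\D$ and $\D'$. Grothendieck \cite[Chap.\ II, Thm.\ 16]{Grothendieck} answered this by proving that $\mathcal{O}'_C$ is ultrabornological, so that its strong dual $\mathcal{O}_C$ is complete. Other proofs, based on the homological theory of projective and inductive limits, were found by Larcher and Wengenroth \cite{L-W} and by Kunzinger and Ortner \cite{K-O}. Debrouwere and Vindas \cite{D-V} determined the systems of weights for which Grothendieck's result persists. Their theorem also contains Schwartz' duality theory for integrable distributions.

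The purpose of this article is to give an elementary proof of that theorem. To state it, let $\W=(w_N)_{N\in\N}$, $\N=\{0,1,\dots\}$, be a pointwise increasing sequence of positive continuous functions on $\R^d$, and write $\D=\D(\R^d)$. The convolutor space $\OW=\mathcal{O}'_C(\D,L^1_\W)$ consists of those $f\in\D'$ for which $(f\ast\psi)w_N\in L^1$ whenever $\psi\in\D$ and $N\in\N$. Its topology, inherited from $L_b(\D,L^1_\W)$, is given by the seminorms
$$
p_{N,B}(f)=\sup_{\psi\in B}\int_{\R^d}|f\ast\psi|\,w_N\,\dx,\qquad N\in\N,\quad B\subset\D \mbox{ bounded},
$$
which are finite on $\OW$ by the closed graph theorem. Let $\B_N=\B_{1/w_N}$ be the Fr\'echet space of smooth functions for which all the norms
$$
\|\varphi\|_{N,n}=\max_{|\alpha|\le n}\sup_{x\in\R^d}\frac{|\partial^\alpha\varphi(x)|}{w_N(x)},\qquad n\in\N,
$$
are finite, and let $\Bd_N$ be the closure of $\D$ in $\B_N$. Put $\BW=\varinjlim_N\B_N$ and $\BdW=\varinjlim_N\Bd_N$. Restriction to the dense subspace $\D$ identifies $(\BdW)'$ with a subspace of $\D'$.

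\begin{theorem}[{\cite[Thm.\ 1.1]{D-V}}]\label{main}
Assume that
\begin{equation}\label{moderate}
\forall N\in\N\ \exists M\ge N\,:\ \sup_{x\in\R^d}\frac{w_N(x+\,\cdot\,)}{w_M(x)}\in L^\infty_{\operatorname{loc}}(\R^d).
\end{equation}
Then the sets $(\BdW)'$ and $\OW$ coincide, and the following five conditions are equivalent:
\begin{itemize}
\item[$(i)$] $\W$ satisfies
\begin{equation}\tag{$\Omega$}
\forall N\ \exists M\ge N\ \forall K\ge M\ \exists\theta\in(0,1)\ \exists C>0\,:\ w_N^{1-\theta}w_K^{\theta}\le Cw_M \mbox{ on } \R^d.
\end{equation}
\item[$(ii)$] $\BW$ is complete.
\item[$(iii)$] $\BdW$ is complete.
\item[$(iv)$] $\OW$ is ultrabornological.
\item[$(v)$] $(\BdW)'_b=\OW$ topologically.
\end{itemize}
If they hold, $\BW$ is the strong bidual of $\BdW$.
\end{theorem}

The proof in \cite{D-V} first settles completeness. For this it uses the theory of acyclic $(LF)$-spaces \cite{Wengenroth}, a Landau--Kolmogorov inequality, and the isomorphism $\D_{[-1,1]^d}\cong s$. It then reaches $(iv)$ through the dual of $\OW$, by means of the projective description theorem of Bierstedt and Bonet \cite{B-B} and a short-time Fourier transform with values in completed tensor products.

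We need none of these results. We expand distributions in Fourier series on a lattice of cubes, and turn $(\Omega)$ into a pointwise inequality between the weights of the coefficients (Lemma \ref{interpolation}). The main observation is that the auxiliary exponents in this inequality can be chosen in advance, for all $K$ at once. Condition $(iv)$ then follows in a few lines, by testing a seminorm on two Fr\'echet spaces of coefficients. The same device identifies the strong dual of $\OW$ with $\BW$, and completeness comes out at the end. In the opposite direction, one explicit set of test functions refutes $(ii)$--$(v)$ when $(\Omega)$ fails.

Several ingredients come from earlier work. Passing to double sequences, and deducing completeness from bornologicity, is Grothendieck's strategy. Our expansion is a real form of the tight frames of Daubechies, Grossmann and Meyer \cite{D-G-M}, and a discrete counterpart of the transform in \cite{D-V}. Related expansions give the sequence space representations of \cite{B-D-N,D-N}; the latter paper covers the case of a single polynomially moderate weight. Lemma \ref{interpolation} is a version of the known condition $(Q)$, and the interpolation behind it goes back to Vogt \cite{Vogt-Ext}; see also \cite[Sect.\ 3.3]{D-V} and \cite{K-O}. For spaces of sequences and of continuous functions, the consequences of such conditions are known in greater generality \cite{A-B-B,B-B,Vogt-LF}, and a non-homological approach to barrelledness appears in \cite{B-W}. Finally, the way we use weighted windows in Proposition \ref{dual}, and derivatives of point masses in the proof of $(v)\Rightarrow(i)$, follows \cite[Sect.\ 4.3]{D-V}.

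The article is organized as follows. Section \ref{sect-Fourier} sets up the expansion. Section \ref{sect-LF} deals with $\BW$ and $\BdW$. In Section \ref{sect-conv} we treat $\OW$ and assemble the proof of Theorem \ref{main}.

\section{Local Fourier series of distributions}\label{sect-Fourier}
This preparatory section fixes our conventions and contains all the Fourier analysis that we use.

\subsection{Conventions}
We rely on the following standard facts about Hausdorff locally convex spaces; see e.g.\ \cite{M-V}.
\begin{itemize}
\item[(F1)] The inductive topology defined by a family of linear maps from Fr\'echet spaces is ultrabornological. An ultrabornological space is barrelled and has a complete strong dual.
\item[(F2)] The canonical map of a barrelled space into its strong bidual is a topological embedding.
\item[(F3)] A bounded subset of a complete $(LF)$-space is contained and bounded in one of the steps. (Apply Grothendieck's factorization theorem to the Banach space spanned by its closed absolutely convex hull.)
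\end{itemize}

Condition \eqref{moderate} is assumed throughout. The supremum in it is lower semicontinuous, so an essential bound on an open ball is a bound at every point of that ball. Passing to a subsequence of $\W$ changes neither the spaces nor $(\Omega)$. We may therefore suppose that, for all $N\in\N$ and $R>0$,
\begin{equation}\label{shift}
w_N(x)\le C_{N,R}\,w_{N+1}(y),\qquad |x-y|\le R.
\end{equation}
When $(\Omega)$ holds, we fix for each $N$ an index $M=M(N)$ as in that condition. The inequality in $(\Omega)$ is then available for every $K\in\N$, since it is trivial for $K<M$.

\subsection{The expansion}
Let $I=(-1,1)^d$. Fix $\chi\in\D(I)$ with $\chi\ge0$ and $\sum_{j\in\Z^d}\chi(\,\cdot-j)^2=1$. Necessarily $\chi=1$ near $0$. The functions
$$
h_k(x)=(2\pi)^{-d/2}\big(\cos(k\cdot x)+\sin(k\cdot x)\big),\qquad k\in\Z^d,
$$
form a real orthonormal basis of $L^2([-\pi,\pi]^d)$. For $\lambda=(j,k)\in\Lambda=\Z^d\times\Z^d$, $f\in\D'$ and $c\in\C^\Lambda$, we put
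$$
e_\lambda=(\chi h_k)(\,\cdot-j),\qquad \widehat f(\lambda)=\langle f,e_\lambda\rangle,\qquad Sc=\sum_{\lambda\in\Lambda}c(\lambda)e_\lambda,
$$
the last whenever the series converges in $\D'$. With $\langle k\rangle=2+|k|$, define
$$
a_{N,n}(j,k)=w_N(j)\langle k\rangle^{-n},\qquad |c|_{N,n}=\sup_{\lambda\in\Lambda}\frac{|c(\lambda)|}{a_{N,n}(\lambda)}.
$$
Let $s_N$ be the Fr\'echet space of all $c$ with $|c|_{N,n}<\infty$ for every $n\in\N$. Since $\langle k\rangle\ge2$, constants can be absorbed by increasing $n$:
\begin{equation}\label{absorb}
|c|_{N,m}\le 2^{m-n}|c|_{N,n},\qquad m\le n.
\end{equation}

\begin{lemma}\label{expansion}
The maps $\B_N\to s_{N+1}$, $\varphi\mapsto\widehat\varphi$, and $S:s_N\to\B_{N+1}$ are continuous. Every smooth $\varphi$ satisfies $S\widehat\varphi=\varphi$, and
\begin{equation}\label{Parseval}
\langle f,\varphi\rangle=\sum_{\lambda}\widehat f(\lambda)\widehat\varphi(\lambda),\qquad f\in\D',\ \varphi\in\D.
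\end{equation}
\end{lemma}
\begin{proof}
For fixed $j$, the numbers $\widehat\varphi(j,k)$ are the Fourier coefficients of $\chi\,\varphi(\,\cdot+j)\in\D(I)$. Integration by parts gives
$$
|\widehat\varphi(j,k)|\le C_n\langle k\rangle^{-n}\max_{|\alpha|\le n}\sup_{j+I}|\partial^\alpha\varphi|,
$$
so $|\widehat\varphi|_{N+1,n}\le C\|\varphi\|_{N,n}$ by \eqref{shift}. Next, $|\partial^\alpha e_{j,k}|\le C_\alpha\langle k\rangle^{|\alpha|}$, and each point lies in at most $2^d$ of the cubes $j+I$. Hence, for $c\in s_N$, the series $Sc$ converges absolutely in $C^\infty(\R^d)$, and $\|Sc\|_{N+1,n}\le C|c|_{N,n+d+1}$ by \eqref{shift}.

Multiplying the Fourier series of $\chi\,\varphi(\,\cdot+j)$ by $\chi$ and translating, we get
$$
\chi(\,\cdot-j)^2\varphi=\sum_k\widehat\varphi(j,k)e_{j,k},
$$
with absolute convergence in $\D$. Summation over $j$ yields $S\widehat\varphi=\varphi$. If $\varphi\in\D$, only finitely many $j$ contribute, and applying $f$ gives \eqref{Parseval}.
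\end{proof}

In particular, for every bounded set $A\subset\B_N$,
\begin{equation}\label{majorant}
b_A:=\sup_{\varphi\in A}|\widehat\varphi|\in s_{N+1}.
\end{equation}
On the side of the coefficients, $(\Omega)$ takes the following form.

\begin{lemma}\label{interpolation}
Assume $(\Omega)$ and let $N,K,m\in\N$. For all sufficiently large $n$,
$$
\min(a_{N,0},a_{K,n})\le a_{M(N),m}\quad\mbox{on }\Lambda.
$$
\end{lemma}
\begin{proof}
With $\theta$ and $C$ from $(\Omega)$, the minimum is at most $a_{N,0}^{1-\theta}a_{K,n}^\theta\le Cw_{M(N)}(j)\langle k\rangle^{-n\theta}$. It suffices that $2^{n\theta-m}\ge\max(C,1)$.
\end{proof}

\section{The weighted $(LF)$-spaces of smooth functions}\label{sect-LF}
We first isolate the obstruction that arises when $(\Omega)$ fails. Then, assuming $(\Omega)$, we estimate the continuous seminorms of $\BW$ and show that $\BdW$ is closed in it.

\subsection{Bounded sets}
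All the necessity statements of Theorem \ref{main} will come from one construction.

\begin{proposition}\label{obstruction}
If $(\Omega)$ fails, there is a set $A\subset\D$ that is bounded in $\BdW$ but unbounded in every $\B_M$.
\end{proposition}
\begin{proof}
Fix $N$ for which $(\Omega)$ fails. For each $M\ge N$ there is $K=K(M)$ for which no pair $(\theta,C)$ works. For each integer $l\ge2$, the choice $(\theta,C)=(1/l,l)$ thus gives a point $x=x_{M,l}$ with
$$
\xi:=\left(\frac{w_K(x)}{w_N(x)}\right)^{1/l}>l\,\frac{w_M(x)}{w_N(x)}\ge1.
$$
Let $A$ consist of the functions
$$
\varphi_{M,l}(t)=w_N(x)\,\xi^{-M}\chi(t-x)e^{i\xi t_1},\qquad M\ge N,\ l\ge2.
$$
Since $|\partial_1^{M+1}\varphi_{M,l}(x)|=\xi w_N(x)>l\,w_M(x)$, the set $A$ is unbounded in $\B_M$ for every $M\ge N$, hence for every $M$. On the other hand, \eqref{shift} and $w_N(x)=\xi^{-l}w_K(x)$ give
$$
\|\varphi_{M,l}\|_{N+1,n}\le C_{N,n}\,\xi^{n-M},\qquad \|\varphi_{M,l}\|_{K+1,n}\le C_{K,n}\,\xi^{n-l}.
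$$
Let $\rho$ be a continuous seminorm on $\BdW$. Then $\rho\le C\|\cdot\|_{N+1,n}$ on $\D$ for some $C$ and $n$. By the first estimate, $\rho$ is bounded on $\{\varphi_{M,l}:M\ge n,\ l\ge2\}$. For each of the finitely many remaining $M$, the second estimate shows that $(\varphi_{M,l})_l$ is bounded in $\Bd_{K(M)+1}$. So $\rho$ is bounded on $A$.
\end{proof}

\subsection{Seminorms and closedness}
For $\nu=(n_K)_K\in\N^\N$, let $u_\nu=\inf_{K}1/a_{K,n_K}$.

\begin{proposition}\label{seminorms}
Assume $(\Omega)$. For every continuous seminorm $\rho$ on $\BW$ there is $\nu\in\N^\N$ such that
$$
\rho(\varphi)\le2\sup_{\lambda}u_\nu(\lambda)|\widehat\varphi(\lambda)|,\qquad\varphi\in\BW.
$$
\end{proposition}
\begin{proof}
By Lemma \ref{expansion}, \eqref{absorb} and Lemma \ref{interpolation}, we can choose each $n_K$ so large that
\begin{align}
\rho(Sc)&\le2^{-K}|c|_{K,n_K}&&\mbox{for all } c\in s_K,\label{choice1}\\
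\min(a_{N,0},a_{K,n_K})&\le a_{M(N),K}&&\mbox{for all } N\le K.\label{choice2}
\end{align}
As $\varphi=S\widehat\varphi$, it is enough to prove that $\rho(Sc)\le2$ whenever $N\in\N$, $c\in s_N$ and $u_\nu|c|<1$. The truncations of $c$ to $\{|k|\le R\}$ tend to $c$ in $s_N$ as $R\to\infty$, so we may suppose that $c(j,k)=0$ for $|k|>R$.

For each $\lambda$ there is a least $K$ with $|c(\lambda)|\le a_{K,n_K}(\lambda)$. Partitioning $\Lambda$ according to this index, we write $c=\sum_Kc_K$ pointwise, with $|c_K|\le\min(|c|,a_{K,n_K})$. Since $c_K$ vanishes for $|k|>R$, it belongs to $s_K$, and \eqref{choice1} gives $\rho(Sc_K)\le2^{-K}$.

Let $M=M(N)$ and $C=\max(1,|c|_{N,0})$. Every $c_K$ lies in $s_N\subset s_M$, and \eqref{choice2} gives $|c_K|_{M,K}\le C$ for $K\ge N$. By \eqref{absorb}, $|c_K|_{M,m}\le C2^{m-K}$ for $K\ge\max(N,m)$. Thus $\sum_Kc_K$ converges to $c$ in $s_M$, where $\rho\circ S$ is continuous. Therefore $\rho(Sc)\le\sum_K2^{-K}=2$.
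\end{proof}

\begin{lemma}\label{closed}
Assume $(\Omega)$. Then $\BdW$ is a closed subset of $\BW$.
\end{lemma}
\begin{proof}
Let $\varphi\in\B_N\setminus\BdW$ and $M=M(N)$. If every derivative of $\varphi$ were $o(w_M)$ at infinity, then $\chi(\,\cdot/R)\varphi\to\varphi$ in $\B_M$ as $R\to\infty$, and $\varphi$ would lie in $\Bd_M$. So there are $\alpha\in\N^d$, $\varepsilon>0$ and points $x_l$ with $|x_l|\to\infty$ and $|\partial^\alpha\varphi(x_l)|\ge\varepsilon w_M(x_l)$. As $\varphi\in\B_N$, this forces $w_M(x_l)=O(w_N(x_l))$. By $(\Omega)$, we then have $w_K(x_l)=O(w_M(x_l))$ for every $K$. Consequently,
$$
\psi\mapsto\limsup_{l\to\infty}\frac{|\partial^\alpha\psi(x_l)|}{w_M(x_l)}
$$
is a continuous seminorm on $\BW$. It vanishes on $\D$, hence on $\BdW$, but not at $\varphi$.
\end{proof}

\section{The weighted convolutor space}\label{sect-conv}
We now describe $\OW$ in terms of coefficients and read off its locally convex structure.

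\subsection{Duality}
Besides the $p_{N,B}$, we consider two other families of seminorms on $\D'$. All three are allowed to take the value $\infty$. Put
\begin{align*}
q_A(f)&=\sup_{\varphi\in A}|\langle f,\varphi\rangle|,&&A\subset\D\mbox{ bounded in some }\B_N,\\
r_b(f)&=\sum_\lambda|\widehat f(\lambda)|\,b(\lambda),&&b\ge0\mbox{ an element of some }s_N.
\end{align*}

\begin{proposition}\label{predual}
We have $\OW=(\BdW)'$ as sets. Each of the families $(q_A)$ and $(r_b)$ generates the topology of $\OW$.
\end{proposition}
\begin{proof}
We show that the three families dominate one another on $\D'$. Write $\check\psi=\psi(-\,\cdot)$. Since $\int(f\ast\psi)g\,\dx=\langle f,\check\psi\ast g\rangle$ for $\psi,g\in\D$, we have $p_{N,B}=q_A$ with
$$
A=\{\check\psi\ast g:\psi\in B,\ g\in\D,\ |g|\le w_N\}.
$$
This set is bounded in $\B_{N+1}$ by \eqref{shift}. Next, $q_A\le r_{b_A}$ for every admissible $A$, by \eqref{Parseval} and \eqref{majorant}.

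Finally, let $0\le b\in s_N$. The sequence $\sigma_k=\sup_jb(j,k)/w_N(j)$ is rapidly decreasing, so
$$
B=\{\langle k\rangle^{d+1}\sigma_k\,\partial^\alpha\check e_{0,k}:k\in\Z^d,\ \alpha\in\{0,1\}^d\}
$$
is bounded in $\D$. Applying $|g(0)|\le\int_0^1(|g|+|g'|)$ in each variable and using \eqref{shift}, we get for smooth $g$ on $\R^d$
$$
\sum_j|g(j)|w_N(j)\le C\sum_{\alpha\in\{0,1\}^d}\int_{\R^d}|\partial^\alpha g|\,w_{N+1}\,\dx.
$$
Take $g=f\ast\check e_{0,k}$, for which $g(j)=\widehat f(j,k)$. Multiplying by $\sigma_k$ and summing over $k$ gives $r_b\le C'p_{N+1,B}$.

A distribution $f$ lies in $\OW$ if and only if all $p_{N,B}(f)$ are finite. It lies in $(\BdW)'$ if and only if it is continuous on $\D$ for the metrizable topology of each $\B_N$, that is, if and only if all $q_A(f)$ are finite. Both assertions follow.
\end{proof}

\subsection{Ultrabornologicity}
The next result is the central implication of Theorem \ref{main}.

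\begin{theorem}\label{ultra}
If $(\Omega)$ holds, then $\OW$ is ultrabornological.
\end{theorem}

For its proof we associate with each $\nu=(n_K)_K\in\N^\N$ the Fr\'echet space
$$
F_\nu=\Big\{c\in\C^\Lambda:\sum_\lambda|c(\lambda)|\,a_{K,n_K}(\lambda)<\infty\mbox{ for all }K\in\N\Big\}.
$$
The following lemma does not require $(\Omega)$.

\begin{lemma}\label{cover}
Each map $S:F_\nu\to\OW$ is continuous. Every $f\in\OW$ satisfies $\widehat f\in F_\nu$ for some $\nu$, and $f=S\widehat f$.
\end{lemma}
\begin{proof}
If $c\in F_\nu$ and $A\subset\D$ is bounded in $\B_N$, then
$$
\sup_{\varphi\in A}\sum_\lambda|c(\lambda)\langle e_\lambda,\varphi\rangle|\le|b_A|_{N+1,n_{N+1}}\sum_\lambda|c(\lambda)|\,a_{N+1,n_{N+1}}(\lambda).
$$
So $Sc$ converges in $\D'$, and the right-hand side bounds $q_A(Sc)$. This proves the first claim.

Let $f\in\OW=(\BdW)'$ and $K\in\N$. By Lemma \ref{expansion} and \eqref{absorb}, there is $n_K$ such that $|\sum_\lambda c(\lambda)\widehat f(\lambda)|=|\langle f,Sc\rangle|\le|c|_{K,n_K}$ for all finitely supported $c$. This means that $\sum_\lambda|\widehat f(\lambda)|a_{K,n_K}(\lambda)\le1$. The identity $f=S\widehat f$ is \eqref{Parseval}.
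\end{proof}

Let $\tau$ be the inductive topology on $\OW$ defined by the maps $S:F_\nu\to\OW$. It is finer than the given topology, and it is ultrabornological by (F1). The finite sections of an element of $F_\nu$ converge to it in $F_\nu$. Hence
\begin{equation}\label{tau}
f=\sum_\lambda\widehat f(\lambda)e_\lambda\quad\mbox{with respect to }\tau,\qquad f\in\OW.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ultra}]
We must show that every $\tau$-continuous seminorm $\rho$ is continuous on $\OW$. Put $b(\lambda)=\rho(e_\lambda)$. By \eqref{tau}, $\rho(f)\le\sum_\lambda|\widehat f(\lambda)|b(\lambda)$. In view of Proposition \ref{predual}, it is enough to find $M$ with $b\in s_M$.

The seminorm $\rho\circ S$ is continuous on each $F_\nu$. Evaluating it at the unit vectors, we find for every $\nu$ numbers $L$ and $C$ with
\begin{equation}\label{test}
b\le C\max_{K\le L}a_{K,n_K}.
\end{equation}
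The choice $\nu=0$ gives $b\le C_0a_{N,0}$ for some $N$ and $C_0$. Let $M=M(N)$. Given $m\in\N$, use Lemma \ref{interpolation} to choose $\nu$ such that $\min(a_{N,0},a_{K,n_K})\le a_{M,m}$ for all $K$. With this $\nu$, \eqref{test} yields
$$
b\le\max(C_0,C)\max_{K\le L}\min(a_{N,0},a_{K,n_K})\le\max(C_0,C)\,a_{M,m}.
$$
As $m$ was arbitrary, $b\in s_M$.
\end{proof}

\subsection{The strong dual}
For $\varphi\in\BW$, Lemma \ref{expansion} and Proposition \ref{predual} show that
$$
(J\varphi)(f)=\sum_\lambda\widehat f(\lambda)\widehat\varphi(\lambda),\qquad f\in\OW,
$$
is a continuous linear functional. By \eqref{Parseval}, this is the usual pairing if either $f$ or $\varphi$ lies in $\D$. In particular, $(J\varphi)(e_\lambda)=\widehat\varphi(\lambda)$.

\begin{proposition}\label{dual}
The map $J:\BW\to(\OW)'_b$ is a continuous bijection. If $(\Omega)$ holds, it is a topological isomorphism.
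\end{proposition}
\begin{proof}
If $A$ is bounded in $\B_N$, then $|J\varphi|\le r_{b_A}$ for $\varphi\in A$. So $J(A)$ is equicontinuous and hence strongly bounded. As each $\B_N$ is metrizable, $J$ is continuous. It is injective because $J\varphi$ determines $\widehat\varphi$.

Let $\Phi\in(\OW)'$ and $c(\lambda)=\Phi(e_\lambda)$. We have $|\Phi|\le q_A$ for some $A$, so $|c|\le b_A$ and $\varphi=Sc\in\BW$. By \eqref{tau}, $\Phi(f)=\sum_\mu\widehat f(\mu)c(\mu)$ for all $f\in\OW$. Taking $f=e_\lambda$ gives $c(\lambda)=\sum_\mu c(\mu)\langle e_\mu,e_\lambda\rangle=\widehat\varphi(\lambda)$. Thus $\Phi=J\varphi$.

For each $\nu$, the set $H_\nu=\{u_\nu(\lambda)e_\lambda:\lambda\in\Lambda\}$ is bounded in $\OW$. Indeed, if $A\subset\D$ is bounded in $\B_N$, then $q_A(u_\nu(\lambda)e_\lambda)=u_\nu(\lambda)b_A(\lambda)\le|b_A|_{N+1,n_{N+1}}$. Under $(\Omega)$, Proposition \ref{seminorms} says that every continuous seminorm $\rho$ on $\BW$ satisfies $\rho(\varphi)\le2\sup_{f\in H_\nu}|(J\varphi)(f)|$ for some $\nu$. So $J^{-1}$ is continuous.
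\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
The equality of sets is part of Proposition \ref{predual}, and $(i)\Rightarrow(iv)$ is Theorem \ref{ultra}.

$(iv)\Rightarrow(v)$ The seminorms $q_A$ are continuous on $(\BdW)'_b$, so the strong topology is finer than that of $\OW$. Each $\varphi\in\Bd_N$ is the limit in $\B_N$ of a sequence of test functions. Hence $|\langle\,\cdot\,,\varphi\rangle|$ is dominated by some $q_A$ and is continuous on $\OW$. The polar of a bounded subset of $\BdW$ is therefore a barrel in $\OW$, and thus a neighborhood of $0$ by (F1).

$(v)\Rightarrow(i)$ Let $A\subset\D$ be bounded in $\BdW$. By $(v)$, there are $N$ and $B$ such that $|\langle f,\varphi\rangle|\le p_{N,B}(f)$ for all $f\in\OW$ and $\varphi\in A$. Taking $f=\partial^\alpha\delta_x$ and using \eqref{shift}, we obtain
$$
|\partial^\alpha\varphi(x)|\le\sup_{\psi\in B}\int_{\R^d}|\partial^\alpha\psi(t-x)|\,w_N(t)\,\dt\le C_\alpha w_{N+1}(x),\qquad\varphi\in A,\ x\in\R^d.
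$$
So $A$ is bounded in $\B_{N+1}$, and Proposition \ref{obstruction} gives $(\Omega)$.

$(ii)\Rightarrow(i)$ and $(iii)\Rightarrow(i)$ A bounded subset of $\BdW$ is also bounded in $\BW$. If either space is complete, such a set is bounded in some $\B_M$ by (F3). Again Proposition \ref{obstruction} gives $(\Omega)$.

$(i)\Rightarrow(ii)$ By Proposition \ref{dual} and Theorem \ref{ultra}, $\BW$ is isomorphic to the strong dual of an ultrabornological space. It is complete by (F1).

$(i)\Rightarrow(iii)$ We already know that $(i)$ implies $(v)$, so the strong bidual of $\BdW$ is $(\OW)'_b$. The canonical map of $\BdW$ into this bidual agrees with $J$ on $\D$, hence everywhere by density. Proposition \ref{dual} therefore identifies the bidual with $\BW$ and the canonical map with the inclusion $\BdW\subset\BW$. This proves the last assertion of the theorem. By (F2) and Lemma \ref{closed}, $\BdW$ is a closed topological subspace of the complete space $\BW$, so it is complete.
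\end{proof}

\begin{remark}
Only barrelledness was used in $(iv)\Rightarrow(v)$, and (F3) needs only sequential completeness. So $(\Omega)$ is also equivalent to the barrelledness of $\OW$, and to the sequential completeness of either $(LF)$-space.
\end{remark}

\end{document}
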